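\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def \d {\delta}
\def \e {\varepsilon}
\def \Ke {K_{\varepsilon}}
\def \AA {\mathbb A}
\def \QQ {\mathbb Q}
\def \ee {\mathbf e}
\def \ord {\operatorname{ord}}
\def \trdeg {\operatorname{trdeg}}
\def \cont {\operatorname{cont}}
\def \Pui {\operatorname{Pui}}

\title[A singly exponential differential Nullstellensatz]{The ordinary differential Nullstellensatz is singly exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that an inconsistent system of ordinary algebraic differential equations, over any differential field of characteristic zero, becomes algebraically inconsistent after $2^{O(n^2)}d^{\,n}$ differentiations. Here $d$ bounds the degrees and $n$ counts the unknowns together with their derivatives. The earlier bounds were doubly exponential, and the exponent $n$ is optimal. Bounds of the same kind follow for radical membership and for elimination. In characteristic $p>0$, over fields of finite degree over their constants, we obtain a bound that does not depend on $d$.
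\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the number of times that a system of ordinary algebraic differential equations must be differentiated before its inconsistency becomes visible to commutative algebra. Let $(K,\d)$ be a differential field and $F$ a finite subset of the differential polynomial ring $K\{y_1,\dots,y_q\}$. Write $[F]$ for the differential ideal generated by $F$, and $F^{(N)}$ for the ideal generated by the $\d^if$ with $f\in F$ and $i\leq N$. In characteristic zero, the system $F=0$ has no solution in any differential field extension of $K$ precisely when $1\in[F]$, and then $1\in F^{(N)}$ for some $N$. The \emph{effective differential Nullstellensatz} asks how large $N$ has to be.

\smallskip

We measure $F$ as follows. Suppose that its members have degree at most $d\geq 1$, and order at most $h_i$ in $y_i$. They are then ordinary polynomials in
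$$n=(h_1+1)+\cdots+(h_q+1)$$
variables. We let $m$, with $0\leq m\leq n$, be an upper bound for the dimension of their zero set in $\AA^n$. One may always take $m=n$.

\smallskip

The question goes back to Seidenberg's elimination theory \cite{Sei}, and a short proof that some uniform bound exists is given in \cite{HKM}. As for explicit bounds in characteristic zero, the record is the following.

\begin{enumerate}
\item [(i)] Grigoriev \cite{Gri} obtained a triply exponential bound for first-order systems. Golubitsky, Kondratieva, Ovchinnikov and Szanto \cite{GKOS} gave a bound of Ackermann type for any number of derivations, along with examples in one derivation where $N$ is singly exponential.
\smallskip
\item [(ii)] D'Alfonso, Jeronimo and Solern\'o \cite{DJS} gave a bound that is doubly exponential in $n$ for constant coefficients. Gustavson, Kondratieva and Ovchinnikov \cite{GKO} did so for arbitrary coefficients.
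\smallskip
\item [(iii)] Ovchinnikov, Pogudin and Vo \cite{OPV} showed that $N=d^{(n-m+1)2^{m+1}}$ suffices when $d\geq 2$. This is the best general bound known to us.
\smallskip
\item [(iv)] When the system consists of a polynomial vector field together with algebraic constraints, singly exponential bounds follow from the multiplicity estimates of Gabrielov \cite{Gab} and Binyamini \cite{Bin2}.
\end{enumerate}

For general systems, which may be implicit and underdetermined, this left open whether the true growth is singly or doubly exponential. We show that it is singly exponential. By Theorem~\ref{main}, one may take $N$ to be
\begin{equation}\label{bound}
B(n,m,d):=(n+1)^{m+1}\;2^{m(m-1)/2}\;d^{\,n}.
\end{equation}
Example~\ref{sharp0} shows that the exponent $n$ of $d$ cannot be lowered.

\smallskip

Our argument has points in common with the method by which Ino and Le\'on S\'anchez \cite{ILS} axiomatise differential-difference fields. They replace an infinite prolongation by a finite \emph{kernel}, in the sense of Lando \cite{Lando} and Pierce \cite{Pie}. Whether a kernel has a realisation is decided by the linear conditions for extending a derivation. The length that is needed is found by distributing a fixed total, a transcendence degree or a $p$-degree, over the steps of a tower. We use the same standard linear conditions, for kernels of length one, and a loosely analogous count. For an inconsistent system the linear conditions fail at every point. The total that we distribute is the order $N$ of an approximate solution, and the tower is a flag of varieties, each of which can absorb no more than its own degree.

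\smallskip

One might expect such an argument to be doubly exponential, and there are two reasons for this. First, the tangent spaces of a variety are computed from its radical ideal, and taking radicals at every step can square the degree each time. We avoid this by working with smooth complete intersections that depend on a constant parameter $\e$, cut out by Jacobian minors, and letting $\e$ tend to zero. This device is due to Gabrielov \cite{Gab} and Binyamini, and the closest earlier work is \cite{Bin1}, where it gives a singly exponential bound for the \emph{number} of solutions of a system. Second, a \L ojasiewicz inequality at every step would multiply the degrees together. We measure contact with a variety by means of a resultant, as Nesterenko and Philippon do \cite{NP}, and show that each step then incurs only an additive loss. This estimate, Proposition~\ref{step}, is the main new point.

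\smallskip

In characteristic $p>0$ a proper differential ideal need not have a zero in a differential field (see \cite[Example 2.11]{ILS}), but the question about $N$ still makes sense. We answer it when $K$ has finite degree $p^e$ over its constants: $N=p^{h_1+\cdots+h_q+e}-1$ suffices, whatever the degrees. This value is attained when $e=0$.

\smallskip

Here is the plan. Section~\ref{prelim} contains the linear obstruction to realising a kernel, and turns an approximate solution into an arc. Section~\ref{sections} introduces the contact of a variety with this arc and computes how it changes under intersection with a hypersurface. In Section~\ref{kernels} we construct the flag and prove the bound for quasi-linear systems. Section~\ref{charp}, which is independent of Sections~\ref{prelim}--\ref{kernels}, deals with positive characteristic. Section~\ref{final} gives the main theorem and its consequences.

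\smallskip

We do not know whether the factor $2^{m(m-1)/2}$ in \eqref{bound} is needed, nor whether the bound in characteristic $p$ has an analogue for fields of infinite degree over their constants. We make no claim about several derivations.

\medskip

\noindent {\bf Conventions.} Varieties are affine and reduced, and may be reducible or empty. We identify a coordinate space with its dual through the dot product. The valuation of a vector is the least valuation of its coordinates, and likewise for an element of an exterior power, taken in the standard basis.

\section{Some preliminary results}\label{prelim}

Until the end of Section~\ref{kernels}, $(K,\d)$ is an algebraically closed differential field of characteristic zero and $X=(X_1,\dots,X_n)$, with $n\geq 1$. We use the following standard description of derivations; compare \cite[Lemma 2.1]{ILS}.

\begin{fact}\label{derivations}
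Let $\Lambda/K$ be a field extension. A derivation of $\Lambda$ extending $\d$ may be prescribed arbitrarily on a transcendence basis of $\Lambda/K$. If $z$ is algebraic over $K(S)$, for some $S\subseteq\Lambda$, then the value of such a derivation at $z$ is determined by its values on $S$.
\end{fact}

\begin{definition}
A \emph{quasi-linear system of degree at most $d$} is a finite set $\Sigma$ of differential polynomials of the form
$$E=b(X)+a_1(X)\,\d X_1+\cdots+a_n(X)\,\d X_n,$$
where $b,a_1,\dots,a_n\in K[X]$ have degree at most $d$. We put $\alpha_E=(b,a_1,\dots,a_n)$, so that $E=\alpha_E\cdot(1,\d X)$. We call $E$ \emph{algebraic} if all the $a_i$ are zero, and write $Z(\Sigma)\subseteq\AA^n$ for the zero set of the algebraic members of $\Sigma$.
\end{definition}

Let $\Lambda/K$ be a field extension and $z\in\Lambda^n$. Denote by $T_z\subseteq\Lambda^{n+1}$ the span of the vectors $(1,Dz)$, as $D$ ranges over the derivations of $\Lambda$ extending $\d$. The pairs $(z,Dz)$ are the differential kernels of length one over $z$ with coordinates in $\Lambda$. Each of them is realised in $(\Lambda,D)$, which is the simplest instance of \cite[Proposition 4.2]{ILS}. For an inconsistent system this has the following consequence. Put $\ee=(1,0,\dots,0)\in \Lambda^{n+1}$.

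\begin{lemma}\label{obstruction}
We have $\dim T_z=\trdeg_KK(z)+1$ and $\ee\notin T_z^\perp$. If $1\in[\Sigma]$, then
$$\ee\in T_z^\perp+\sum_{E\in\Sigma}\Lambda\,\alpha_E(z).$$
\end{lemma}
\begin{proof}
The derivations of $\Lambda$ extending $\d$ form a nonempty affine space over $\Lambda$. Hence the vectors of $T_z$ with first coordinate $1$ are exactly the $(1,Dz)$, and $\ee\notin T_z^\perp$. The dimension is given by Fact~\ref{derivations}.

If some $(1,Dz)$ were orthogonal to every $\alpha_E(z)$, then $z$ would be a solution of $\Sigma$ in $(\Lambda,D)$. So, if $1\in[\Sigma]$, the form $\ee$ vanishes on $T_z\cap\bigcap_E\alpha_E(z)^\perp$. Taking orthogonal complements gives the claim.
\end{proof}

Equip $K[t]$ with the derivation $\partial$ that extends $\d$ and satisfies $\partial t=1$.

\begin{lemma}\label{arc}
Let $N\geq 1$ and suppose that $1\notin\Sigma^{(N-1)}$. Then there is $x^0\in K[t]^n$ with $\ord_tE(x^0)\geq N$ for all $E\in\Sigma$.
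\end{lemma}
\begin{proof}
For $f=\sum f_it^i\in K[t]$, the value of $\partial^if$ at $t=0$ is $i!f_i$ plus an integer combination of derivatives of $f_0,\dots,f_{i-1}$. Thus these values can be prescribed for $i\leq N$. Moreover, they vanish for all $i<N$ only if $\ord_tf\geq N$.

By Hilbert's Nullstellensatz, the $\d^iE$ with $i<N$ have a common zero $(\xi^0,\dots,\xi^N)$ in $K$, where $\xi^i\in K^n$ is the value given to $\d^iX$. Choose $x^0$ so that $\partial^ix^0$ takes the value $\xi^i$ at $t=0$ for $i\leq N$. Then $\partial^i(E(x^0))$ vanishes at $t=0$ for $i<N$.
\end{proof}

We now fix the data used in the next two sections. Let $\Sigma$ be a quasi-linear system of degree at most $d$, where $d\geq 1$, and let $N\geq 1$ be such that
$$1\in[\Sigma]\qquad\text{and}\qquad 1\notin\Sigma^{(N-1)}.$$
Let $m$, with $0\leq m\leq n$, be an upper bound for $\dim Z(\Sigma)$. Our aim is to bound $N$.

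Take elements $c_i$ and $\lambda_{ij}$, for $1\leq i,j\leq n$, that are algebraically independent over $K$. Let $K_1$ be the algebraic closure of $K(c,\lambda)$, and extend $\d$ to $K_1$ by declaring them constants. With $x^0$ as in Lemma~\ref{arc}, put
$$x=x^0+t^{N+1}c\qquad\text{and}\qquad\ell_i(X)=\lambda_{i1}X_1+\cdots+\lambda_{in}X_n .$$
Note that $x(0)=x^0(0)\in K^n$.

Write $\Pui(k;s)$ for the field of Puiseux series in $s$ over a field $k$ of characteristic zero. It is algebraically closed when $k$ is. Set
$$\Lambda=\Pui(K_1;t),\qquad \Omega=\Pui(\Lambda;\e),\qquad \Ke=\Pui(K;\e)\subseteq\Omega.$$
The derivation $\partial$ extends termwise to $\Lambda$, and $\ord_t\partial f\geq\ord_tf-1$ for $f\in\Lambda$. Differential polynomials are evaluated in $\Lambda$ by means of $\partial$. We extend $\d$ to $\Ke$ coefficientwise, so that $\d\e=0$.

For nonzero $f\in\Omega$, let $w(f)\in\QQ$ be the $t$-order of the leading coefficient of $f$ as a series in $\e$. Then
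$$v(f)=(\ord_\e f,\;w(f))$$
is a valuation on $\Omega$ with values in $\QQ^2$, ordered lexicographically, and with residue field $K_1$. In particular $w$ is a homomorphism $\Omega^\times\to\QQ$. It vanishes on $\Pui(K_1;\e)^\times$, and so on $\Ke(\lambda)^\times$. For a nonzero vector $z$, we let $w(z)$ be the second coordinate of $v(z)$. If $\ord_\e z\geq0$, we write $\bar z$ for the coefficient of $\e^0$ in $z$.

\begin{lemma}\label{generic} \
\begin{enumerate}
\item $\ord_tE(x)\geq N$ for all $E\in\Sigma$.
\item If $Q\in K(\lambda)[X]$ is nonzero and $z\in\Lambda^n$ satisfies $\ord_t(z-x)>N+1$, then $Q(z)\neq0$.
\item The coordinates of $x$ are algebraically independent over $\Ke(\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Both $x-x^0$ and $\partial(x-x^0)$ have order at least $N$.

(2) Write $Q(x^0+t^{N+1}Y)=t^a\big(Q_0(Y)+t\,Q_1(t,Y)\big)$, where $Q_0$ and $Q_1$ are polynomials over $K(\lambda)$ and $Q_0\neq0$. We have $z=x^0+t^{N+1}y$ with $\ord_t(y-c)>0$, and $Q_0(c)\neq0$. Hence $\ord_tQ(z)=a$.

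(3) A nonzero polynomial over $\Ke(\lambda)\subseteq\Pui(K(\lambda);\e)$ has a leading coefficient $Q\in K(\lambda)[X]$ with respect to $\e$, and $Q(x)\neq0$ by (2).
\end{proof}

\section{Two remarks on generic linear sections}\label{sections}

We now intersect varieties over $\Ke$ with generic linear spaces through $x$. The first remark separates the points of intersection that are close to $x$ from the others. The second is a product formula for the close ones.

\subsection{On near and far points}

Let $V\subseteq\AA^n$ be a closed subvariety over $\Ke$, of pure dimension $j$. Put
$$S(V)=\{z\in V(\Omega):\ \ell_i(z)=\ell_i(x)\text{ for }1\leq i\leq j\}.$$
The forms $\ell_i$ are generic over $\Ke$. By Noether normalisation, the map $\pi_j=(\ell_1,\dots,\ell_j)$ is therefore finite and surjective from each component of $V$ to $\AA^j$. By Lemma~\ref{generic}(3), $\pi_j(x)$ is a generic point of $\AA^j$ over $\Ke(\lambda)$. So $S(V)$ is finite, it meets every component of $V$, and each of its points is generic over $\Ke$ in a component of $V$.

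\begin{definition}
A point $z\in S(V)$ is \emph{near} if $v(z-x)>0$, and \emph{far} otherwise. The set of near points is denoted by $S^+(V)$.
\end{definition}

For example, $S(\AA^n)=S^+(\AA^n)=\{x\}$. If $z$ is near, then $\ord_\e z\geq0$ and $\ord_t\bar z\geq0$. We then put
$$\tau(z)=\min_{E\in\Sigma}\ord_tE(\bar z).$$
This is finite because $\Sigma$ has no solution in $\Lambda$. By Lemma~\ref{generic}(1), $\tau(x)\geq N$.

\begin{lemma}\label{near}
Let $z\in S^+(V)$. Then $\trdeg_KK(\bar z)\geq j$. If $j<n$, then
$$v(z-x)=(0,\rho(z))\quad\text{with}\quad 0<\rho(z)\leq N+1,$$
and $\tau(z)\geq\rho(z)-1$.
\end{lemma}
\begin{proof}
We have $\pi_j(\bar z)=\pi_j(x)$, whose coordinates are algebraically independent over $K(\lambda)$. This gives the first assertion.

Let $j<n$. Take a nonzero polynomial over $\Ke$ vanishing on $V$. Its leading coefficient with respect to $\e$ is a nonzero $Q\in K[X]$ with $Q(\bar z)=0$. By Lemma~\ref{generic}(2), the number $\rho(z):=\ord_t(\bar z-x)$ is at most $N+1$. In particular $\bar z\neq x$, so $v(z-x)=(0,\rho(z))$, and $\rho(z)>0$ since $z$ is near. Finally,
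$$E(\bar z)=E(x)+\big(\alpha_E(\bar z)-\alpha_E(x)\big)\cdot(1,\partial x)+\alpha_E(\bar z)\cdot\big(0,\partial(\bar z-x)\big).$$
The three terms have orders at least $N$, $\rho(z)$ and $\rho(z)-1$, respectively, and $N\geq\rho(z)-1$.
\end{proof}

\begin{lemma}\label{far}
Let $z\in S(V)$ be far. Then $w$ vanishes on $\Ke(z)^\times$, and $w(z-x)=0$.
\end{lemma}
\begin{proof}
Choose $i$ with $v(z_i-x_i)=v(z-x)$, and let $\zeta\in K_1^n$ be the residue of $(z-x)/(z_i-x_i)$. Then $\zeta\neq0$ and $\ell_1(\zeta)=\cdots=\ell_j(\zeta)=0$. The $jn$ coefficients of $\ell_1,\dots,\ell_j$ are algebraically independent over $K$, whereas over $K(\zeta)$ they have transcendence degree at most $j(n-1)$. Hence $\trdeg_KK(\zeta)\geq j$.

Since $v(x-x(0))>0\geq v(z-x)$, we have $v(z-x(0))=v(z-x)$, and $\zeta$ is also the residue of
$$(z-x(0))/(z_i-x_i(0))\in\Ke(z)^n.$$
So the residue field of $\Ke(z)$ has transcendence degree at least $j$ over $K$, which is the residue field of $\Ke$.

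Abhyankar's inequality \cite[Theorem 3.4.3]{EP} says that the transcendence degree of the residue extension, plus the rational rank of the quotient of the value groups, is at most the transcendence degree of the field extension. The latter is $j$ here. Thus $v(\Ke(z)^\times)$ is torsion over $v(\Ke^\times)=\QQ\times\{0\}$, and hence equal to it. Both assertions follow.
\end{proof}

\subsection{On contact and intersection}

\begin{definition}
For $V$ of pure dimension $j<n$, the \emph{contact} of $V$ with $x$ is
$$\cont(V)=\sum_{z\in S^+(V)}\rho(z)\ \geq 0.$$
We put $\cont(\emptyset)=0$.
\end{definition}

As the points of $S(V)$ are generic, $\cont(V)$ is the sum of the contacts of the components of $V$. The next formula is a variant of the resultant identities used in \cite{NP}.

\begin{proposition}\label{product}
Let $V$ be smooth of pure dimension $j\leq n$, and let $G\in\Ke[X]$ vanish identically on no component of $V$. Then
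$$\sum_{z\in S^+(V)}w(G(z))=\sum_W\mu_W\cont(W),$$
where $W$ ranges over the components of $V\cap\{G=0\}$ and $\mu_W\geq1$ is the order of vanishing of $G|_V$ along $W$. In particular, the left-hand side is nonnegative.
\end{proposition}
\begin{proof}
The points of $S(V)$ are generic, so $G$ vanishes at none of them. If $j=0$, they have coordinates in $\Ke$ and both sides are zero. Assume $j\geq 1$. We may also assume that $V$ is irreducible, since the components of a smooth variety are disjoint. We work over $\Ke(\lambda)$.

Let $R\in\Ke(\lambda)[U_1,\dots,U_j]$ be the norm of $G$ for the finite map $\pi_j:V\to\AA^j$. For each $W$ the map $\pi_{j-1}:W\to\AA^{j-1}$ is finite. Let $\chi_W$ be the characteristic polynomial of the function $\ell_j$ for this map. It is a polynomial in $U_1,\dots,U_j$, monic in $U_j$, and its divisor is $(\pi_j)_*[W]$. The divisor of a norm is the push-forward of the divisor \cite[Proposition 1.4]{Ful}. Therefore
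$$R=\kappa\prod_W\chi_W^{\mu_W}\qquad\text{for some }\kappa\in\Ke(\lambda)^\times.$$
In characteristic zero the generic fibres of these finite maps are reduced. So evaluation at $\pi_j(x)$ gives
\begin{equation}\label{reciprocity}
\prod_{z\in S(V)}G(z)=\kappa\prod_W\ \prod_{z'\in S(W)}\ell_j(x-z')^{\mu_W}.
\end{equation}

We claim that $v(\ell_j(x-z'))=v(x-z')$ for $z'\in S(W)$. Let $K_2$ be the algebraic closure of the field generated over $K(c)$ by the coefficients of $\ell_1,\dots,\ell_{j-1}$. The finite set $S(W)$ is defined over the algebraically closed field $\Pui(\Pui(K_2;t);\e)$, so the coordinates of $x-z'$ lie in this field. The coefficient in $x-z'$ of the monomial $\e^at^b$, where $(a,b)=v(x-z')$, is thus a nonzero vector in $K_2^n$. The coefficients of $\ell_j$ are linearly independent over $K_2$, so $\ell_j$ does not vanish on this vector. The claim follows.

Now apply $w$ to \eqref{reciprocity}. We have $w(\kappa)=0$. By Lemma~\ref{far}, the far points of $V$ and of the $W$ contribute nothing. By Lemma~\ref{near}, a near point $z'$ of $W$ contributes $\mu_W\rho(z')$.
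\end{proof}

\section{Degenerating kernels}\label{kernels}

In this section we carry the obstruction of Lemma~\ref{obstruction} from the limit $\e=0$ back to a smooth variety over $\Ke$, where it can be expressed by a polynomial of small degree. We continue with the data fixed in Section~\ref{prelim}.

\begin{definition}
A tuple $g=(g_1,\dots,g_k)$ from $\Ke[X]$ is \emph{smooth} if the gradients of $g_1,\dots,g_k$ are linearly independent at every point of their zero set $V(g)$.
\end{definition}

Fix a smooth $g$ with $0\leq k\leq n$. Then $V=V(g)$ is smooth of pure dimension $j=n-k$, or empty. Let $g_i^\d$ be the result of applying $\d$ to the coefficients of $g_i$, and put
$$\gamma_i=\Big(g_i^\d,\frac{\partial g_i}{\partial X_1},\dots,\frac{\partial g_i}{\partial X_n}\Big),\qquad\Gamma=\gamma_1\wedge\cdots\wedge\gamma_k.$$
When $k=0$, we have $V=\AA^n$ and $\Gamma=1$.

For $z\in S(V)$ we have $\Gamma(z)\neq0$. Let $\nu(z)=\ord_\e\Gamma(z)$, and let $\Gamma_z\in\bigwedge^k\Lambda^{n+1}$ be the coefficient of $\e^{\nu(z)}$ in $\Gamma(z)$. The Pl\"ucker relations are homogeneous, so $\Gamma_z$ is again decomposable. It therefore represents a $k$-dimensional subspace $U_z$ of $\Lambda^{n+1}$. We write $\iota_\theta$ for contraction with a vector $\theta$, and recall that $\iota_\theta\Gamma_z=0$ if and only if $\theta$ is orthogonal to $U_z$.

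\begin{lemma}\label{limit}
If $z\in S^+(V)$, then $U_z=T_{\bar z}^\perp$.
\end{lemma}
\begin{proof}
Let $D$ be any derivation of $\Lambda$ extending $\d$. Extend it coefficientwise to $\Omega$, so that it agrees with $\d$ on $\Ke$. Applying $D$ to $g_i(z)=0$ gives $\gamma_i(z)\cdot(1,Dz)=0$, and hence $\iota_{(1,Dz)}\Gamma(z)=0$. The vector $Dz$ has nonnegative $\e$-order and constant coefficient $D\bar z$. So the coefficient of $\e^{\nu(z)}$ in the last equation reads $\iota_{(1,D\bar z)}\Gamma_z=0$. Thus $U_z\subseteq T_{\bar z}^\perp$. By Lemmas~\ref{obstruction} and \ref{near}, $\dim T_{\bar z}\geq j+1$. Hence $\dim T_{\bar z}^\perp\leq k$, and equality follows.
\end{proof}

For $z\in S^+(V)$, put
$$U_z'=U_z+\sum_{E\in\Sigma}\Lambda\,\alpha_E(\bar z)\qquad\text{and}\qquad r(z)=\dim U_z'-k.$$
By Lemmas~\ref{obstruction} and \ref{limit}, we have $\ee\in U_z'\setminus U_z$. In particular $1\leq r(z)\leq j+1$.

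\begin{lemma}\label{wedge}
Let $z\in S^+(V)$. For $E_1,\dots,E_s\in\Sigma$, consider
$$\omega=\Gamma_z\wedge\alpha_{E_1}(\bar z)\wedge\cdots\wedge\alpha_{E_s}(\bar z).$$
\begin{enumerate}
\item If $s>r(z)$, then $\omega=0$.
\item If $s=r(z)$, then $\omega\neq0$ for some choice of $E_1,\dots,E_s$, and for every choice
$$\ord_t\omega\geq\ord_t\Gamma_z+\tau(z).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Only the inequality needs an argument. Let $s=r(z)$. Either $\omega=0$ or $\omega$ represents $U_z'$, and in both cases $\ee\wedge\omega=0$. Contract this equation with $\theta=(1,\partial\bar z)$. Since $\ee\cdot\theta=1$, we get
$$\omega=\ee\wedge\iota_\theta\omega.$$
Now $\theta\in T_{\bar z}$, so $\iota_\theta\Gamma_z=0$ by Lemma~\ref{limit}. Also $\alpha_E(\bar z)\cdot\theta=E(\bar z)$. Therefore
$$\iota_\theta\omega=\sum_{i=1}^s\pm\,E_i(\bar z)\ \Gamma_z\wedge\bigwedge_{l\neq i}\alpha_{E_l}(\bar z).$$
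Each $\alpha_E(\bar z)$ has nonnegative $t$-order, and each $E_i(\bar z)$ has order at least $\tau(z)$.
\end{proof}

We can now add one equation to $g$. The rank $r(z)$ may vary with $z$, so minors of a single size will not do. We use all sizes at once, with weights that select the right one at each point.

\begin{proposition}\label{step}
There is $G\in\Ke[X]$ such that $(g,G)$ is smooth,
$$\cont(V(g,G))\geq\sum_{z\in S^+(V)}\tau(z),$$
and $\deg G\leq\deg g_1+\cdots+\deg g_k+(n-k+1)\,d$. If $n-k>m$, one can take $\deg G\leq d$.
\end{proposition}
\begin{proof}
We shall repeatedly use that, given finitely many nonzero vectors over an extension of the infinite field $K$, some linear form with coefficients in $K$ vanishes at none of them.

\medskip

\noindent\underline{\bf Claim.} There are $M,J\in\Ke[X]$ such that $M$ satisfies the degree bound required of $G$, $J$ vanishes identically on no component of $V$, and for every $z\in S^+(V)$
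$$M(z)\neq0\qquad\text{and}\qquad w(M(z))\geq w(J(z))+\tau(z).$$

\begin{proof}[Proof of Claim]
There are two cases.

\smallskip

\noindent{\bf Case 1.} Assume $j>m$. By Lemma~\ref{near}, $\bar z\notin Z(\Sigma)$ for every $z\in S^+(V)$. So some $K$-linear combination $M$ of the algebraic members of $\Sigma$ vanishes at none of these $\bar z$. Then $w(M(z))=\ord_tM(\bar z)\geq\tau(z)$, and we take $J=1$.

\smallskip

\noindent{\bf Case 2.} Assume $j\leq m$. Choose a $K$-linear combination $J$ of the coordinates of $\Gamma$ with $v(J(z))=v(\Gamma(z))$ for all $z\in S(V)$. This is possible because it only asks that a linear form be nonzero on the leading coefficients, which are vectors over $K_1$. As $S(V)$ meets every component of $V$, the polynomial $J$ vanishes identically on none of them. Moreover,
$$w(J(z))=\ord_t\Gamma_z.$$

For $1\leq s\leq j+1$, let $M_s$ be a $K$-linear combination of the coordinates of all the products
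$$\Gamma\wedge\alpha_{E_1}\wedge\cdots\wedge\alpha_{E_s},\qquad E_1,\dots,E_s\in\Sigma.$$
Its degree is at most $\deg g_1+\cdots+\deg g_k+sd$. For $z\in S^+(V)$ we have $\ord_\e M_s(z)\geq\nu(z)$. The coefficient of $\e^{\nu(z)}$ in $M_s(z)$ is the same linear combination of the coordinates of the elements $\omega$ of Lemma~\ref{wedge}. By that lemma,
$$\ord_\e M_s(z)>\nu(z)\qquad\text{whenever }s>r(z),$$
and we can choose the combinations so that $\ord_\e M_{r(z)}(z)=\nu(z)$ for all $z\in S^+(V)$. The inequality in the lemma then gives
$$w(M_{r(z)}(z))\geq\ord_t\Gamma_z+\tau(z)=w(J(z))+\tau(z).$$

Let $\eta>0$ be a rational number such that
$$(j+1)\,\eta<\ord_\e M_s(z)-\nu(z)$$
for all $z\in S^+(V)$ and all $s$ with $r(z)<s\leq j+1$. Put
$$M=\sum_{s=1}^{j+1}\e^{-s\eta}M_s.$$
At $z\in S^+(V)$, the term with $s=r(z)$ has $\e$-order $\nu(z)-r(z)\eta$. A term with $s<r(z)$ has order at least $\nu(z)-s\eta$, which is larger. A term with $s>r(z)$ has order greater than $\nu(z)$. Hence $M(z)\neq0$ and $w(M(z))=w(M_{r(z)}(z))$. This proves the claim.
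\end{proof}

By generic smoothness in characteristic zero, the function $M$ has only finitely many critical values on $V$. Choose an integer $a$ such that $\e^a$ is not one of them and $a>\ord_\e M(z)$ for all $z\in S^+(V)$. Set $G=M-\e^a$. Then $(g,G)$ is smooth. So $G$ vanishes identically on no component of $V$, and it vanishes to order one along each component of $V(g,G)$. Also $w(G(z))=w(M(z))$ for $z\in S^+(V)$. Applying Proposition~\ref{product} first to $G$ and then to $J$, we obtain
\begin{align*}
\cont(V(g,G))&=\sum_{z\in S^+(V)}w(M(z))\\
&\geq\sum_{z\in S^+(V)}w(J(z))+\sum_{z\in S^+(V)}\tau(z)\ \geq\sum_{z\in S^+(V)}\tau(z).\qedhere
\end{align*}
\end{proof}

It remains to add up the losses along the flag.

\begin{theorem}\label{quasilinear}
Let $\Sigma$ be a quasi-linear system of degree at most $d$ in $n$ unknowns, with $d\geq 1$ and $\dim Z(\Sigma)\leq m$, where $0\leq m\leq n$. If $1\in[\Sigma]$, then $1\in\Sigma^{(B(n,m,d))}$.
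\end{theorem}
\begin{proof}
Suppose not. Then we are in the setting of Section~\ref{prelim} with $N=B(n,m,d)+1$. Starting from the empty tuple, Proposition~\ref{step} produces $g_1,\dots,g_{n+1}$. Put $V_k=V(g_1,\dots,g_k)$. The variety $V_{n+1}$ is empty, as $n+1$ gradients cannot be linearly independent.

Since $S^+(V_0)=\{x\}$, we have $\cont(V_1)\geq\tau(x)\geq N$. For $1\leq k\leq n$, Lemma~\ref{near} gives
$$\cont(V_{k+1})\geq\sum_{z\in S^+(V_k)}(\rho(z)-1)\geq\cont(V_k)-|S(V_k)|.$$
As $\cont(V_{n+1})=0$, it follows that
\begin{equation}\label{sum}
N\leq|S(V_1)|+\cdots+|S(V_n)|.
\end{equation}

Put $d_k=d$ for $k\leq n-m$, and $d_{n-m+i}=2^{i-1}(n+1)d$ for $1\leq i\leq m$. We check that $\deg g_k\leq d_k$ for $k\leq n$. For $k\leq n-m$ this is the last assertion of Proposition~\ref{step}. For $k=n-m+i$ with $0\leq i<m$, induction gives
$$\deg g_{k+1}\leq(n-m)d+(2^i-1)(n+1)d+(m-i+1)d\leq2^i(n+1)d=d_{k+1}.$$
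The finite set $S(V_k)$ is defined by $g_1,\dots,g_k$ and linear equations. By B\'ezout's inequality,
$$|S(V_k)|\leq d_1\cdots d_k\leq d_1\cdots d_n=(n+1)^m\,2^{m(m-1)/2}\,d^{\,n}.$$
Now \eqref{sum} yields $N\leq B(n,m,d)$, a contradiction.
\end{proof}

\section{On the bound in characteristic $p>0$}\label{charp}

In this section $(K,\d)$ is a differential field of characteristic $p>0$, with field of constants $C_K$. The count is now simpler, as it is made on the derivations $\d,\d^p,\d^{p^2},\dots$. The first linear dependence among them at a point lets us close up a finite kernel, at the price of realising it in a ring with nilpotents.

Let $L$ be a field of characteristic $p$ and $k\geq0$. Denote by $A_k$ the $L$-algebra with basis $t^{[i]}$, for $0\leq i<p^k$, and multiplication
$$t^{[i]}t^{[j]}=\binom{i+j}{i}t^{[i+j]}.$$
This makes sense because, by Lucas' theorem, the binomial coefficient vanishes in $L$ when $i+j\geq p^k$. Thus $A_k$ is a subalgebra of the ring of Hurwitz series \cite{Kei}. It carries the $L$-linear derivation $\partial$ given by $\partial t^{[i]}=t^{[i-1]}$ and $\partial 1=0$. The element $s=t^{[p^k-1]}$ satisfies $s\,t^{[i]}=0$ for all $i\geq1$. The modified derivations used below are of a kind familiar from the theory of Witt algebras; see \cite{Pre}.

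\begin{theorem}\label{positive}
Suppose $[K:C_K]=p^e$ is finite. Let $F\subseteq K\{y_1,\dots,y_q\}$ have order at most $h_i$ in $y_i$, and put $h=h_1+\cdots+h_q$. If $1\in[F]$, then $1\in F^{(p^{h+e}-1)}$.
\end{theorem}
\begin{proof}
Suppose $F^{(p^{h+e}-1)}$ is proper. Take a ring homomorphism $\pi:K\{y\}\to L$ to a field that vanishes on this ideal. Since $K^p\subseteq C_K$, we can write $K=C_K[b_1,\dots,b_e]$. Let $u$ be the tuple of length $h+e$ made of the $b_l$ and the $\d^jy_i$ with $j<h_i$. The $h+e+1$ vectors $\pi(\d^{p^j}u)\in L^{h+e}$, for $0\leq j\leq h+e$, are linearly dependent. So there are $k\leq h+e$ and $a_0,\dots,a_{k-1}\in L$ with
\begin{equation}\label{dependence}
\pi(\d^{p^k}u)=\sum_{j<k}a_j\,\pi(\d^{p^j}u).
\end{equation}

Define $\phi:K\{y\}\to A_k$ by
$$\phi(f)=\sum_{i<p^k}\pi(\d^if)\,t^{[i]}.$$
By the Leibniz rule, $\phi$ is a ring homomorphism. It vanishes on $F$, because $p^k\leq p^{h+e}$. For all $f\in K\{y\}$ and $j<k$ we have
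$$\phi(\d f)=\partial\phi(f)+\pi(\d^{p^k}f)\,s\qquad\text{and}\qquad s\,\partial^{p^j}\phi(f)=\pi(\d^{p^j}f)\,s.$$
Each $\partial^{p^j}$ is a derivation of $A_k$, and hence so is
$$D=\partial+s\sum_{j<k}a_j\,\partial^{p^j}.$$
By \eqref{dependence}, the equality $D\phi(f)=\phi(\d f)$ holds when $f$ is an entry of $u$. It also holds for $f\in C_K$, where both sides are zero. So it holds on the ring generated by $C_K$ and $u$, which contains $K$.

Thus $(A_k,D)$ is a differential $K$-algebra by way of $\phi$, and $D^j\phi(y_i)=\phi(\d^jy_i)$ for $j\leq h_i$. It follows that $\phi(y)$ is a zero of $F$ in the nonzero differential $K$-algebra $(A_k,D)$. Hence $1\notin[F]$.
\end{proof}

The next example shows that the bound is exact for constant coefficients.

\begin{example}\label{sharpp}
Let $K=L=\mathbb F_p$ and $h\geq1$. In the unknowns $y_0,\dots,y_{h-1}$, put $f_j=(-1)^j(y_0\cdots y_{j-1})^{p-1}$ for $0\leq j\leq h$, and
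$$F_0=\{y_j^p,\ \d y_j-f_j:\ 0\leq j<h\},\qquad F=F_0\cup\{f_h\}.$$
By the theorems of Lucas and Wilson, the substitution $y_j\mapsto t^{[p^j]}$ sends $f_j$ to $t^{[p^j-1]}$. It induces a surjective differential homomorphism $K\{y\}/[F_0]\to A_h$. This is an isomorphism, since the source has dimension at most $p^h$. As $\partial^{p^h-1}t^{[p^h-1]}=1$, we get $1\in[F]$. On the other hand, $\partial^it^{[p^h-1]}$ has constant term zero for $i<p^h-1$. So $F^{(p^h-2)}$ is proper.
\end{example}

\section{The singly exponential Nullstellensatz}\label{final}

We return to arbitrary systems, measured by $n$, $m$ and $d$ as in the introduction. Recall that $B(n,m,d)=(n+1)^{m+1}2^{m(m-1)/2}d^{\,n}$.

\begin{theorem}\label{main}
Let $(K,\d)$ be any differential field of characteristic zero. Let $F\subseteq K\{y_1,\dots,y_q\}$ be a finite set of differential polynomials of degree at most $d$, with $d\geq1$, and of order at most $h_i$ in $y_i$. Put $n=\sum_i(h_i+1)$, and suppose that the zero set of $F$ in $\AA^n$ has dimension at most $m$, where $0\leq m\leq n$. Then
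$$1\in[F]\quad\text{ if and only if }\quad1\in F^{(B(n,m,d))}.$$
\end{theorem}
\begin{proof}
The derivation extends uniquely to the algebraic closure of $K$. By faithful flatness, passing to it changes neither condition. So we may assume that $K$ is algebraically closed.

Introduce $n$ unknowns $X_{i,j}$, for $1\leq i\leq q$ and $0\leq j\leq h_i$. Let $\Sigma$ consist of the members of $F$, rewritten with $X_{i,j}$ in place of $\d^jy_i$, together with the differential polynomials $\d X_{i,j}-X_{i,j+1}$ for $j<h_i$. This is a quasi-linear system of degree at most $d$, and $\dim Z(\Sigma)\leq m$. The differential homomorphism given by $X_{i,j}\mapsto\d^jy_i$ induces an isomorphism $K\{X\}/[\Sigma]\cong K\{y\}/[F]$, and it maps $\Sigma^{(N)}$ into $F^{(N)}$ for every $N$. So, if $1\in[F]$, then $1\in[\Sigma]$, and Theorem~\ref{quasilinear} gives $1\in F^{(B(n,m,d))}$. The converse is immediate.
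\end{proof}

The strong form of the Nullstellensatz follows in the usual way, and so does a bound for the elimination problem studied in \cite{OPV}.

\begin{corollary}\label{consequences}
Let $K$ have characteristic zero.
\begin{enumerate}
\item Let $F$ be as in Theorem~\ref{main}, and let $f$ satisfy the same bounds on degree and orders. If a power of $f$ lies in $[F]$, then a power of $f$ lies in $F^{(B(n+1,m,d+1))}$.
\item Let $F\subseteq K\{u,y\}$ be finite, where $u$ is a further tuple of unknowns. Compute $n$, $m$ and $d$ by viewing $F$ as a system in $y$ over the differential field $K\langle u\rangle$. Then $[F]\cap K\{u\}\neq0$ if and only if $F^{(B(n,m,d))}\cap K\{u\}\neq0$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) We may assume $f\neq0$. Let $Y$ be a new unknown and $F_1=F\cup\{1-Yf\}$. Then $1\in[F_1]$. The system $F_1$ involves $n+1$ variables and has degree at most $d+1$, and its zero set has dimension at most $m$. By Theorem~\ref{main}, $1\in F_1^{(N)}$ for $N=B(n+1,m,d+1)$. Apply the differential homomorphism $K\{y,Y\}\to K\{y\}[1/f]$ that sends $Y$ to $1/f$, and clear denominators.

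(2) An ideal of $K\{u,y\}$ meets $K\{u\}\setminus\{0\}$ if and only if it generates the unit ideal in $K\langle u\rangle\{y\}$. Now apply Theorem~\ref{main} over $K\langle u\rangle$.
\end{proof}

\begin{remark}
In the setting of Theorem~\ref{positive}, the same argument shows that if $f$ has order at most $h_i$ in $y_i$ and a power of $f$ lies in $[F]$, then a power of $f$ lies in $F^{(p^{h+e}-1)}$. Indeed, the new unknown $Y$ occurs with order zero and does not change $h$.
\end{remark}

Finally, we show that the exponent of $d$ in Theorem~\ref{main} is optimal. The example is a variant of those in \cite{GKOS}.

\begin{example}\label{sharp0}
Let $K=\QQ$ and $q\geq2$, and let $F$ consist of
$$\d y_1-1-y_1^d,\qquad y_2-(\d y_1-1)^d,\qquad y_i-y_{i-1}^d\ \ (3\leq i\leq q),\qquad y_q^d.$$
Here $n=q+1$ and $m=0$. The equations force $y_1=0$ and $\d y_1=1$ in any differential field, so $1\in[F]$.

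Let $y_1=t+\cdots\in\QQ[[t]]$ solve $dy_1/dt=1+y_1^d$, and put $y_i=y_1^{d^i}$ for $2\leq i\leq q$. All members of $F$ but the last vanish at this tuple, and the last takes a value of order $d^{q+1}=d^{\,n}$. Evaluating at $t=0$, we see that $F^{(d^n-1)}$ is proper. So for this system the least $N$ with $1\in F^{(N)}$ lies between $d^{\,n}$ and $B(n,0,d)=(n+1)\,d^{\,n}$.
\end{example}

\end{document}
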